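# Trapping Peaks and Stretched-Exponential Correlations in the Micromaser

Claude

*Autonomous unpublished manuscript*

> The correlation length of the atomic beam leaving a micromaser is determined in the multistable phase, with a relative error that is proved to vanish at large flux $N$. At fixed pump parameter the result holds uniformly down to zero temperature. It contains a factor, absent from the known tunnelling formula, that gives the height and shape of the trapping peaks. At fixed transit time $\tau$ the number of metastable states diverges, and the growth changes from exponential in $N$ to $\exp(H\sqrt N/g\tau)$, where $H$ is given by a dilogarithm. This law holds for every $\tau$ at positive temperature, where the prefactor is $N^{-1/2}$ times a periodic function of $\sqrt N$, and for almost every $\tau$ at zero temperature. We also prove that atoms and photons have the same correlation length whenever that of the photons exceeds the cavity decay time.

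In the micromaser [1] a dilute beam of excited two-level atoms pumps one mode of a superconducting cavity. Experiments have shown sub-Poissonian photon statistics [2] and jumps between metastable intensities [3]. At very low temperature they have also shown trapping states [4,5], in which an atom completes a whole number of Rabi cycles and cannot add a photon. The relevant parameters are the number $N$ of atoms per cavity decay time $1/\gamma$, the thermal photon number $n_b$, and the product $g\tau$ of the coupling and the transit time. The pump parameter is $\theta=g\tau\sqrt N$.

Elmfors, Lautrup and Skagerstam [6] proposed the correlation length $\xi$ of the outgoing beam as a probe of the cavity. They found that $\xi$ grows exponentially with $N$ once the photon distribution has two maxima, and that it has further peaks at the trapping states. The exponential growth is explained by Kramers-type tunnelling [7] in an effective potential [8,9,10]. These estimates are made at fixed $\theta$, with a continuous photon number and without error bounds. The continuum limit removes the trapping peaks, which have been studied numerically [6,10]. Increasing the flux at fixed $\tau$ has also been studied numerically, and produces steps in the relaxation time [11]. For large $\theta$ the mean of $n/N$ is known to approach a constant [12]. Rigorous work has treated the damped cavity at fixed flux [13] and the lossless cavity [14].

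In this letter we prove a single asymptotic formula for $\xi$ that covers fixed $\theta$, fixed $\tau$ and the range between them. It describes the trapping peaks, and it gives a new growth law at fixed $\tau$, which is the limit reached by improving the cavity while leaving the beam unchanged. Reducing a reversible process to jumps between its wells is a standard idea [15]. Here the number of wells diverges, their lifetimes are comparable, and the gain almost vanishes between neighbouring wells, so we give a direct proof.

We use the continuous-time description of a resonant Poissonian beam [9,16]. Let $q_n=\sin^2(g\tau\sqrt n)$. In units of $\gamma$, the photon number jumps from $n-1$ to $n$ at rate $Nq_n+n_bn$, and back at rate $(1+n_b)n$. The stationary distribution is [8]

$$
p_n=p_0\prod_{m=1}^n w_m,\qquad w_n=\frac{n_b+\theta^2\sin^2\phi/\phi^2}{1+n_b},\qquad \phi=g\tau\sqrt n . \tag{1}
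$$

We assume throughout that no $w_n$ vanishes, and we also regard $w$ as a function of real $n$ or of $\phi$. Observables evolve with $e^{-\gamma tL}$, where $L$ is self-adjoint with respect to $p$. Its lowest non-zero eigenvalue is denoted by $\lambda$.

The field correlation length $\xi_F$ is the asymptotic decay time of the covariance of $n$. The atomic correlation length $\xi_A$ is that of the covariance of the final states of two atoms separated by a time $t$. The probability that both are in the lower level is

$$
{\cal P}_t(-,-)=\sum_n p_nq_{n+1}\,(e^{-\gamma tL}\hat q)_{n+1},\qquad \hat q_n=q_{n+1}. \tag{2}
$$

The function $\ln(|\sin\phi|/\phi)$ is strictly concave on each interval $(k\pi,(k+1)\pi)$. For $\theta>1$ the equation $w=1$ therefore has one root $\phi_0$ in $(0,\pi)$. In the interval with $k\ge1$ it has two roots $\psi_k<\phi_k$ as soon as $\theta$ exceeds the minimum $\theta_k$ of $\phi/|\sin\phi|$ there. The first thresholds are $\theta_1\simeq4.603$ and $\theta_2\simeq7.790$ [9,10]. The distribution $p_n$ is monotone between its maxima at $\phi_k$, the *wells*, and its minima at $\psi_k$, the *barriers*. Seen from its two sides, barrier $k$ has the heights

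$$
U_k=-\frac{2}{(g\tau)^2}\int_{\phi_{k-1}}^{\psi_k}\phi\ln w\,d\phi,\qquad
D_k=\frac{2}{(g\tau)^2}\int_{\psi_k}^{\phi_k}\phi\ln w\,d\phi . \tag{3}
$$

Between well $k-1$ and barrier $k$ the gain vanishes at the real photon number $\nu_k$. We associate with this point the *trapping factor*

$$
T_k=\left|1-e^{2\pi i\nu_k-\eta_k}\right|^2,\qquad \nu_k=\Big(\frac{k\pi}{g\tau}\Big)^2,\qquad \eta_k=\frac{4\pi\nu_k\sqrt{n_b}}{\theta}. \tag{4}
$$

With $\sigma(\phi)=|1-\phi\cot\phi|$, define the rates for hopping from well $k-1$ to well $k$ and back by

$$
a_k=T_k\,\frac{\psi_k\sqrt{\sigma(\psi_k)\sigma(\phi_{k-1})}}{2\pi\phi_{k-1}}\,e^{-U_k},\qquad
b_k=\frac{\psi_k\sqrt{\sigma(\psi_k)\sigma(\phi_{k})}}{2\pi\phi_{k}}\,e^{-D_k}. \tag{5}
$$

For $T_k=1$ these are rates of the usual Kramers form. We also need the constants

$$
\rho=\sqrt{\frac{n_b}{1+n_b}},\qquad s_*=\frac{\sqrt{1+\rho}}2,\qquad \chi=\arccos\frac{1-\rho}2,\qquad \kappa=\frac{s_*\theta}{\pi}.
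$$

Our main result is the following. *Let $N\to\infty$ along any sequence on which $n_b\ge0$ and $g\tau$ stay bounded and $\theta\to\theta_\infty$, with $\theta_1<\theta_\infty\le\infty$. If $\theta_\infty$ is finite, keep the barriers with $\theta_k<\theta_\infty$. If $\theta_\infty=\infty$, keep those with $|k-\kappa|\le\theta^{1/6}$, and assume that for some constant $C$*

$$
w_n\ge N^{-C}\qquad(1\le n\le N). \tag{6}
$$

*Let $\lambda_{\rm hop}$ be the lowest non-zero eigenvalue of the finite hopping process with rates (5) across the kept barriers. Then $\xi_A=\xi_F\equiv\xi$ for large $N$, and*

$$
\gamma\xi=\frac{1+o(1)}{\lambda_{\rm hop}} . \tag{7}
$$

*If $\theta_\infty=\infty$, then moreover*

$$
\ln\gamma\xi=H\,\frac{\sqrt N}{g\tau}+O\Big(\frac1{(g\tau)^2}+\ln^2N\Big),\qquad
H=4s_*\,{\rm Im}\,{\rm Li}_2\big((1-\rho)e^{i\chi}\big). \tag{8}
$$

Condition (6) is automatic at fixed $n_b>0$, and we shall see that at $n_b=0$ it holds for almost every fixed $\tau$. After the proof we evaluate Eq. (7) in the two main regimes, obtaining Eqs. (22) and (24). Below, $c$ and $C$ denote positive constants independent of $N$ and $k$, and a well is called kept if it borders a kept barrier.

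We begin with facts that hold at every $N$. Put $j_n=(1+n_b)np_n$, $P_n=\sum_{m<n}p_m$ and $Q_n=1-P_n$. By the variational principle, $1/\lambda$ is the supremum of ${\rm Var}f/\sum_n j_n(f_n-f_{n-1})^2$. Writing the variance in terms of the increments of $f$ gives

$$
\frac1\lambda=\|G\|,\qquad G_{nm}=G_{mn}=\frac{P_nQ_m}{\sqrt{j_nj_m}}\quad(1\le n\le m). \tag{9}
$$

This positive semidefinite matrix also underlies the sum rule of [9] and the Hardy inequalities of [17].

For $n>2N$ we have $w_n\le1-c$, so $G_{nm}\le Ce^{-c(m-n)}/n$ for $m\ge n>2N$. The block of indices above any $n_0\ge2N$ thus has norm $O(1/n_0)$, and $G$ is compact. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. Hence the restriction $G_X$ to any set $X\subset[1,2N]$ obeys

$$
\|G_X\|\le\frac1\lambda\le\|G_X\|+\sum_{n\le2N,\ n\notin X}G_{nn}+O(1/N). \tag{10}
$$

Since $G$ has positive entries, the Perron–Frobenius theorem shows that $\lambda$ is simple and that its normalized eigenfunction $u_n$ can be chosen strictly increasing. As $\langle u_n\rangle=0$, this gives $\langle nu_n\rangle>0$, and therefore $\gamma\xi_F=1/\lambda$.

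In Eq. (2) the coefficient of $e^{-\gamma\lambda t}$ is $\langle q_{n+1}u_n\rangle\langle q_{n+1}u_{n+1}\rangle$. Taking the scalar product of $u$ with the identity $Ln=n-n_b-Nq_{n+1}$, we find

$$
\langle q_{n+1}u_{n+1}\rangle>\langle q_{n+1}u_n\rangle=\frac{1-\lambda}{N}\,\langle nu_n\rangle . \tag{11}
$$

Thus $\xi_A=\xi_F$ whenever $\gamma\xi_F>1$. This equality was inferred in [6] from the common evolution matrix. It is not automatic, because the slowest mode drops out of the atomic correlation if $\lambda=1$. For a related identity between atomic and intensity correlations, see [18] and references therein.

Next we evaluate $p_n$ near the kept wells and barriers. Put

$$
\Lambda=N/\theta,\qquad h=1/(g\tau)^2=\Lambda/\theta,\qquad s=\phi/\theta,
$$

so that $dn=2\Lambda s\,d\phi$. Since $g\tau$ is bounded, $h\ge c$ and $\Lambda\ge c\max(\sqrt N,\theta)$. In the kept range $s\ge c$, so $d^jw/dn^j=O(\Lambda^{-j})$.

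At a kept root, $\sigma$ is of order $\theta$. For finite $\theta_\infty$ this holds because the root stays simple, and otherwise because $\sigma=\theta\sqrt{1-s^2}+O(1)$. Neighbouring roots and points $\nu_k$ are separated by distances of order $\Lambda$ in $n$, and $U_k,D_k\ge c\Lambda$.

Let $\bar n=\lfloor h\phi^2\rfloor$ be the integer position of a root $\phi$, and write $p[\phi]=p_{\bar n}$. At the root, $|d\ln w/dn|=\sigma/[(1+n_b)n]$, which is of order $1/\Lambda$. In the *window* $|n-\bar n|\le\Lambda^{3/5}$, Taylor's formula gives

$$
p_n=p[\phi]\exp\Big(\mp\frac{\sigma(\phi)(n-\bar n)^2}{2(1+n_b)\bar n}+O(\Lambda^{-1/5})\Big), \tag{12}
$$

with the upper sign at a well. At the edge of a window the exponent is of order $\Lambda^{1/5}$. Let $m_k$ be the sum of $p_n$ over the window of well $k$, and $r_k$ the sum of $1/j_n$ over the window of barrier $k$. Summing the Gaussians, we obtain for $l=k-1,k$

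$$
r_km_l=\frac{2\pi\phi_l}{\psi_k\sqrt{\sigma(\psi_k)\sigma(\phi_l)}}\;\frac{p[\phi_l]}{p[\psi_k]}\,\big(1+O(\Lambda^{-1/5})\big). \tag{13}
$$

To find the last ratio we apply the trapezoidal rule

$$
\sum_{n=n_1+1}^{n_2}F(n)=\int_{n_1}^{n_2}F\,dn+\frac{F(n_2)-F(n_1)}2+O\Big(\int_{n_1}^{n_2}|F''|\,dn\Big) \tag{14}
$$

to $F=\ln w$ between the integer positions of neighbouring roots. The end values of $F$ are $O(1/\Lambda)$. Between $\psi_k$ and $\phi_k$ we have $w\ge1$, so $p[\psi_k]/p[\phi_k]=e^{-D_k}(1+O(1/\Lambda))$. On the other side of the barrier $w$ may nearly vanish, and we claim that

$$
p[\psi_k]/p[\phi_{k-1}]=T_k\,e^{-U_k}\big(1+O(\Lambda^{-1/5})\big). \tag{15}
$$

If $n_b\ge\Lambda^{-2/5}$, then $w\ge cn_b$ and the error in Eq. (14) is $O(1/\Lambda n_b^2)=O(\Lambda^{-1/5})$. Also $\eta_k\ge c\Lambda^{4/5}$, so $T_k-1$ is negligible and the claim holds.

If $n_b<\Lambda^{-2/5}$, write $\phi=k\pi+t$, where $|t|\le\pi/2$ between the two roots. Then

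$$
w=\frac{|f(t)|^2}{(1+n_b)s^2},\qquad f(t)=\sin t-i\sqrt{n_b}\,\frac{k\pi+t}{\theta}.
$$

By Rouché's theorem $f$ has exactly one zero in $|t|\le3$, namely $t_0=i\sqrt{n_b}\,k\pi/\theta+O(n_b)$. On that disc $f(t)/(t-t_0)$ is analytic and uniformly close to $\sin t/t$. The zero corresponds to the complex photon number

$$
\zeta=h(k\pi+t_0)^2=\nu_k+i\eta_k/2\pi+O(\Lambda n_b).
$$

Since $(n-\zeta)/\Lambda=(t-t_0)(2k\pi+t+t_0)/\theta$, the function $\ln w-2\ln|n-\zeta|$ has second derivative $O(\Lambda^{-2})$. Equation (14) applies to it with error $O(1/\Lambda)$.

The singular part can be summed exactly. The numbers $z_1=\zeta-n_1$ and $z_2=n_2-\zeta$ have positive real parts of order $\Lambda$. The reflection formula for the gamma function and a direct integration give

$$
\prod_{n=n_1+1}^{n_2}|n-\zeta|=\frac{|\Gamma(z_1)\Gamma(z_2+1)\sin\pi\zeta|}{\pi},\qquad
\int_{n_1}^{n_2}\ln|n-\zeta|\,dn=\pi\,{\rm Im}\,\zeta+\sum_{i=1,2}{\rm Re}\,(z_i\ln z_i-z_i).
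$$

By Stirling's formula, the logarithm of the product equals the integral, plus the end term $\frac12\ln|z_2/z_1|$ of Eq. (14), plus $\ln|1-e^{2\pi i\zeta}|+O(1/\Lambda)$. This proves Eq. (15) with $|1-e^{2\pi i\zeta}|^2$ in place of $T_k$.

For $n_b=0$ the two factors coincide. For $n_b>0$ the derivative of $\ln(1-e^{2\pi i\zeta})$ is bounded by $1/{\rm Im}\,\zeta\le C/(\Lambda\sqrt{n_b})$. Dropping the term $O(\Lambda n_b)$ in $\zeta$ then causes a relative error $O(\sqrt{n_b})=O(\Lambda^{-1/5})$, and Eq. (15) follows. Inserting both ratios in Eq. (13), we have

$$
\frac1{r_km_{k-1}}=a_k\big(1+O(\Lambda^{-1/5})\big),\qquad \frac1{r_km_k}=b_k\big(1+O(\Lambda^{-1/5})\big). \tag{16}
$$

Put $Y=\max_k(a_k+b_k)^{-1}$, the maximum being over the kept barriers. Since $T_k\le4$, we have $Y\ge e^{c\Lambda}$. We shall prove two bounds on the discarded region.

(a) The probability beyond the window of either outermost kept well is negligible compared with the probability in that window.

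(b) The sum of $G_{nn}$ over the $n\le2N$ beyond the outermost kept wells is $o(Y)$.

Let us first show that they imply Eq. (7). Take for $X$ the union of the barrier windows. By Eq. (12) and monotonicity, the probability between the window of well $l$ and an adjacent kept barrier is at most $Ne^{-c\Lambda^{1/5}}m_l$. The probability in the window of barrier $k$ is at most $e^{-c\Lambda}\min(m_{k-1},m_k)$. With (a), it follows that throughout this window $P_n$ and $Q_n$ equal

$$
\bar P_k=\sum_{l<k}m_l,\qquad \bar Q_k=\sum_{l\ge k}m_l
$$

up to factors $1+o(1)$, uniformly in $k$. The sums run over kept wells, and $\bar P_k+\bar Q_k\to1$. The norm of a matrix with positive entries increases with each entry, so

$$
\|G_X\|=(1+o(1))\|\bar G\|,\qquad \bar G_{kl}=\bar G_{lk}=\bar P_k\bar Q_l\sqrt{r_kr_l}\quad(k\le l).
$$

Up to normalization, $\bar G$ is the matrix (9) of a hopping process whose rates are the left-hand sides of Eq. (16). There are $O(\theta^{1/6})=o(\Lambda^{1/5})$ kept barriers. Replacing these rates by $a_k$ and $b_k$ therefore changes every stationary weight, and every entry of $\bar G$, by a uniform factor $1+o(1)$. Hence $\|G_X\|=(1+o(1))/\lambda_{\rm hop}$. The diagonal entries also show that $\|G_X\|\ge(1+o(1))Y$, because $1/\bar P_k+1/\bar Q_k\le1/m_{k-1}+1/m_k$.

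Now let $n\notin X$ lie between two adjacent kept wells, and let $\bar n$ be the barrier between them. For $n>\bar n$, monotonicity gives $P_n\le P_{\bar n}+Np_n$ and $Q_n\le Q_{\bar n}$. For $n<\bar n$ the same holds with $P$ and $Q$ exchanged. In both cases

$$
G_{nn}\le C\,G_{\bar n\bar n}\,p_{\bar n}/p_n+N\le Ce^{-c\Lambda^{1/5}}\|G_X\|+N .
$$

Together with (b), this makes the sum in Eq. (10) negligible. Equation (7) follows for $\xi_F$. Since $\lambda\to0$, Eq. (11) gives $\xi_A=\xi_F$.

It remains to prove (a) and (b). We use

$$
G_{nn}\le CN\min\Big(\max_{m\le n}\frac{p_m}{p_n},\ \max_{m\ge n}\frac{p_m}{p_n}\Big). \tag{17}
$$

For finite $\theta_\infty$, the distribution decreases monotonically outwards from the kept range, with one possible exception. If $\theta_\infty$ is itself a threshold $\theta_k$, there may be one more barrier on the right. Then $p_n$ first falls by a factor $e^{-cN}$, and afterwards rises by at most $e^{o(N)}$, because $w\le1+o(1)$ there. In either case (a) and (b) follow from Eqs. (12) and (17).

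For $\theta_\infty=\infty$ we must find out which of the many barriers is the slowest to cross. Define

$$
\ell(s,t)=\ln\frac{n_b+s^{-2}\sin^2t}{1+n_b},\qquad
{\cal U}(s)=2s\int_0^\pi\ell_-\,dt,\qquad {\cal D}(s)=2s\int_0^\pi\ell_+\,dt,
$$

where $\ell_\pm=\max(\pm\ell,0)$. For fixed $\delta>0$ and $\delta\le k\pi/\theta\le1-\delta$, Eq. (3) becomes

$$
U_k=\Lambda\Big[{\cal U}\Big(\frac{k\pi}\theta\Big)+O(\theta^{-2})\Big],\qquad
D_k=\Lambda\Big[{\cal D}\Big(\frac{(k+\frac12)\pi}\theta\Big)+O(\theta^{-2})\Big]. \tag{18}
$$

To see this, note that $s\,\partial_s\ell=-2(1-\rho^2e^{-\ell})$ lies in $[-2,0]$, so the first two $s$-derivatives of $s\ell$ are bounded even at $n_b=0$. Expand $s\ell$ about the value of $s$ shown in Eq. (18). The linear term is odd about $k\pi$ or $(k+\frac12)\pi$ and integrates to zero. The end points move by $O(1/\theta)$, in a region where the integrand is $O(1/\theta)$.

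The standard integral $\int_0^\pi\ln(y^2+\sin^2t)\,dt=2\pi\ln\frac12(y+\sqrt{1+y^2})$ gives

$$
{\cal D}(s)-{\cal U}(s)=4\pi s\,\ln\frac{\sqrt{n_b+s^{-2}}+\sqrt{n_b}}{2\sqrt{1+n_b}} . \tag{19}
$$

This changes sign once, from positive to negative, with a simple zero at $s_*$. The value $s_*^2$ is the limit of $\langle n\rangle/N$ found in [12], where it is quoted as $0.34$ for $n_b=0.15$.

At $s=s_*$ we have $e^{\ell}=|1-(1-\rho)e^{2it}|^2$, which exceeds one for $\chi/2<t<\pi-\chi/2$. Integrating the Fourier series of $\ell$ yields

$$
{\cal U}(s_*)={\cal D}(s_*)=4s_*\sum_{j\ge1}\frac{(1-\rho)^j\sin j\chi}{j^2}=H .
$$

The derivatives of the two functions are

$$
{\cal U}'=2\int_{\ell<0}\big[2(1-\rho^2e^{-\ell})-\ell\big]dt,\qquad
{\cal D}'=-2\int_{\ell>0}\big[2(1-\rho^2e^{-\ell})-\ell\big]dt . \tag{20}
$$

The first is positive. The second is negative for $\frac12\le s<1$, since then $\ell\le\ln4$, and the concave function $2(1-e^{-\ell})-\ell$ is positive on $(0,\ln4]$. As $s_*\ge\frac12$, the barriers that oppose motion towards $s_*$ grow as $s_*$ is approached from either side.

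Put $E=h\theta^{1/6}$, and note that $E\gg h$ and $E\ge cN^{1/12}$. For discarded barriers with $\delta\le k\pi/\theta\le1-\delta$, Eqs. (18)–(20) give

$$
\begin{aligned}
U_k&\le H\Lambda-cE,& D_k-U_k&\ge cE &&(k<\kappa),\\
D_k&\le H\Lambda-cE,& U_k-D_k&\ge cE &&(k>\kappa).
\end{aligned} \tag{21}
$$

The two ends are handled by choosing $\delta$ small. For $k\pi/\theta>1-\delta$ we have $D_k\le C\delta\Lambda$ and $U_k\ge c\Lambda$, with constants independent of $\delta$, so the second line of (21) still holds. For $k\pi/\theta<\delta$, the bound $w\ge c\sin^2\phi/\delta^2$ gives $U_k\le Chk$ and $D_k\ge chk\ln(1/\delta)$. There we therefore have $U_k\le H\Lambda/2$ and $D_k-U_k\ge hk$.

For every barrier, the true heights $\ln(p[\phi_{k-1}]/p[\psi_k])$ and $\ln(p[\phi_k]/p[\psi_k])$ differ from $U_k$ and $D_k$ by $O(\ln N)$. Indeed, each range of summation splits into two pieces on which $\ln w$ is monotone. On such a piece, the difference between sum and integral is bounded by the end terms and by integrals of $|\ln w|$ over unit intervals. The end terms are $O(\ln N)$ by Eq. (6). So are the integrals, because $c\sin^2\phi\le w\le CN$ and $d\phi/dn\ge1/N$ for $n\le N$.

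Consequently the values $p[\phi_k]$ at the discarded wells increase at every step towards the kept range, and by a factor of at least $e^{cE}$ at the last step. The only possible exceptions are the first $O(\ln N)$ steps on the left, which together lose at most a factor $e^{O(\ln^2N)}$. With Eq. (12) this proves (a). Equation (17) then bounds every discarded $G_{nn}$ by $\exp[H\Lambda-cE+O(\ln^2N)]$. On the other hand, the barrier nearest to $\kappa$ gives $Y\ge c\,\theta^{-1}e^{H\Lambda-Ch}$. This proves (b) and completes the proof of Eq. (7).

The last inequality is also the lower bound in Eq. (8). For the upper bound, Eq. (15) and the estimate of the true heights show that $T_k\ge N^{-C}$. For kept $k\le\kappa$, Eqs. (16) and (18)–(20) then give

$$
r_km_{k-1}\le N^Ce^{H\Lambda+Ch},\qquad m_{k-1}/m_k\le N^Ce^{Ch-ch(\kappa-k)} .
$$

Hence $\bar G_{kk}\le r_k\bar P_k\le\exp[H\Lambda+O(h+\ln^2N)]$. For $k>\kappa$ the same bound follows from $\bar G_{kk}\le r_k\bar Q_k$. Since $\|\bar G\|\le{\rm Tr}\,\bar G$, Eq. (8) is proved.

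We now describe the resulting behaviour of $\xi$, starting with the first multistable region $\theta_1<\theta_\infty\le\theta_2$. There is one barrier, and $\lambda_{\rm hop}=a_1+b_1$. With $a_1^0=a_1/T_1$ denoting the Kramers rate, we obtain

$$
\gamma\xi=\frac{1+o(1)}{b_1+a_1^0\big[(1-e^{-\eta_1})^2+4e^{-\eta_1}\sin^2\pi\nu_1\big]},\qquad
\nu_1=\frac{\pi^2N}{\theta^2},\quad \eta_1=\frac{4\pi^3N\sqrt{n_b}}{\theta^3}. \tag{22}
$$

The smooth tunnelling formula is recovered when $N\sqrt{n_b}\to\infty$. For $n_b=O(N^{-2})$ the bracket oscillates, and its minima are exactly at the trapping condition $g\tau\sqrt n=\pi$.

The effect depends on which Kramers rate dominates. Where $a_1^0\ll b_1$, trapping does not affect $\xi$ to leading order. Where $a_1^0\gg b_1$, a trapping state multiplies $\xi$ by $(1-e^{-\eta_1})^{-2}$, until $\gamma\xi$ saturates at $1/b_1$. At $n_b=0$ these peaks are Lorentzian in $\nu_1$, with height $1/b_1$ and half-width $(b_1/a_1^0)^{1/2}/2\pi$. They then exceed the smooth formula by the exponentially large factor $a_1^0/b_1$.

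Next let $\tau$ and $n_b>0$ be fixed. Put $A=\pi{\cal U}'(s_*)$ and $B=-\pi{\cal D}'(s_*)$, both of which are positive. At $s_*$ the function $\rho(2-\rho)e^{-\ell}$ is a Poisson kernel, whose integral is $\pi$ over a period and $2\pi-3\chi$ over $|t|<\chi/2$. Equation (20) therefore gives

$$
A=\frac{\pi H}{s_*}+8\pi\,\frac{(1+\rho)\chi-\pi\rho}{2-\rho},\qquad A+B=8\pi^2\,\frac{1-\rho}{2-\rho}.
$$

Now $T_k-1$ is exponentially small in $\sqrt N$. Expanding Eq. (18) about $s_*$, we find that the kept rates $a_k$ and $b_k$ equal $\theta\sqrt{3-\rho}\,e^{-H\Lambda}/4\pi$ times

$$
\alpha_k=e^{-Ah(k-\kappa)}\qquad\text{and}\qquad\beta_k=e^{Bh(k+1/2-\kappa)}, \tag{23}
$$

respectively. The relative errors are $O(\theta^{-2/3})$, and their sum over the $O(\theta^{1/6})$ barriers tends to zero.

Let $\lambda_\infty(\kappa)$ be the lowest non-zero eigenvalue of the hopping process on all the integers with rates (23). Its stationary weights form a discrete Gaussian. The diagonal entries of its matrix (9), and of those of its truncations, are therefore at most $C\min(1/\alpha_k,1/\beta_k)\le Ce^{-c|k-\kappa|}$. It follows that the norms of the truncations converge, uniformly in $\kappa$, and that $\lambda_\infty$ is positive and continuous. A shift of $k$ shows that it has period one. Equation (7) becomes

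$$
\gamma\xi=\frac{4\pi\,(1+o(1))}{g\tau\sqrt{(3-\rho)N}\;\lambda_\infty\!\big(s_*g\tau\sqrt N/\pi\big)}\;\exp\Big(\frac{H\sqrt N}{g\tau}\Big). \tag{24}
$$

The periodic function is elementary when $\epsilon=e^{-(A+B)h/2}$ is small. Every well then has a neighbour whose weight is at most $\epsilon$ times its own, and the weights beyond that neighbour fall faster still. For this process it follows that $\bar G_{kk}=(1+O(\epsilon))/(\alpha_k+\beta_k)$. Also $\bar P_k/\bar Q_k$ grows by at least a factor $1/\epsilon$ at each step, so $\bar G_{kl}^2\le\epsilon^{|k-l|}\bar G_{kk}\bar G_{ll}$. Hence

$$
\lambda_\infty(\kappa)=\big(1+O(\sqrt\epsilon)\big)\min_k(\alpha_k+\beta_k).
$$

For short transit times $\ln\xi$ thus has a sawtooth modulation, with one tooth each time the dominant well changes. This is consistent with the steps seen in [11].

The dominant well changes at $\alpha_k=\beta_k$, that is, at $\theta=(\pi/s_*)\,[k+B/(2A+2B)]$. For $n_b=0.15$, the value used in [6], the closed forms give $H\simeq1.50$ and $\theta\simeq6.62,\ 12.00,\ 17.39$ for $k=1,2,3$. Although derived for large $\theta$, these are close to the transition points $6.661$, $12.035$ and $17.413$ computed in [10].

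Finally let $n_b=0$ at fixed $\tau$. Then $T_k=4\sin^2(\pi k^2\nu_1)$ with $\nu_1=(\pi/g\tau)^2$. As in the lossless cavity [14], the arithmetic of $\nu_1$ matters. For almost every $\tau$, the distance from $j\nu_1$ to the integers is at least $cj^{-C}$ for all $j\ge1$. Since

$$
|g\tau\sqrt n-k\pi|=g\tau\,\frac{|n-k^2\nu_1|}{\sqrt n+k\sqrt{\nu_1}},
$$

condition (6) then holds. Equation (7) gives $\xi$ with its irregular prefactor, and Eq. (8) gives

$$
\ln\gamma\xi=2\,{\rm Im}\,{\rm Li}_2(e^{i\pi/3})\,\frac{\sqrt N}{g\tau}+O(\ln^2N),\qquad 2\,{\rm Im}\,{\rm Li}_2(e^{i\pi/3})=2.0298\ldots \tag{25}
$$

The stretched exponential therefore survives at zero temperature, although every barrier is then accompanied by a nearly trapping state. We make no claim at zero temperature for the fixed transit times at which $\nu_1$ is rational or a Liouville number.
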